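\documentclass[a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{^\circ}

\title{Stabbing Pairwise Intersecting Caps by Four Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C$ be a set of $n$ pairwise intersecting caps of arbitrary radii on the two-dimensional sphere. We show that there are four points such that every cap contains one of them, and that these points can be found in $O(n)$ deterministic time. The number four is optimal. Disks in the plane correspond to the special case in which the caps do not cover the sphere. Our result therefore extends the theorem of Danzer and Stach\'o and the algorithm of Carmi, Katz, and Morin, and its proof is short. We also show that any nine pairwise intersecting disks in the plane can be stabbed by three points. This answers a question of Har-Peled et al.
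\end{abstract}

\section{Introduction}

A clique in the intersection graph of a set of disks need not come from a point that lies in all of its disks. It can, however, always be split into a few such parts, and the number of parts controls the approximation ratio in the clique algorithm of Amb\"uhl and Wagner~\cite{AW}. We say that a point set \emph{stabs} a family of sets if it meets every member of the family.

For pairwise intersecting disks in the plane, Danzer~\cite{Danzer} and Stach\'o~\cite{Stacho81} proved that four stabbing points suffice. Har-Peled, Kaplan, Mulzer, Roditty, Seiferth, Sharir, and Willert~\cite{HP} gave a simple argument for five points, together with a linear-time algorithm. Carmi, Katz, and Morin~\cite{CKM} then obtained four points in linear time, by means of a long case analysis. Biniaz, Bose, and Wang~\cite{BBW} found a particularly simple algorithm for five points.

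In the plane, neither the number four nor the linear running time can be improved, but less is known in other geometries. For geodesic disks in a simple polygon the best bound is five~\cite{ACM}, and for pseudo-disks it is open whether four points suffice~\cite{PZ}. Here we consider caps on the sphere. If the caps miss some point, stereographic projection from that point turns them into disks. In general, one can spend one stabbing point on the center of the projection and apply the planar theorem to the caps that avoid it. This gives five points, and we know of no better bound in the literature.

As for lower bounds, Gr\"unbaum~\cite{Gr} found 21 pairwise intersecting disks that need four points. An example with 13 disks is given in~\cite{HP}, and Danzer~\cite{Danzer} described one with ten. Eight disks can always be stabbed by three points~\cite{Stacho65,HP}. The case of nine disks is posed as an open problem in~\cite{HP} and again in~\cite{CKM}.

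We prove that four points stab any finite set of pairwise intersecting caps (Theorem~\ref{thm:four}), and that they can be found in deterministic linear time (Theorem~\ref{thm:alg}). Moreover, up to a M\"obius transformation, the points can be chosen as the vertices of a regular tetrahedron. The proof does not use the planar theorem, and its numerical inequalities can be checked on a pocket calculator. Finally, we show that nine disks can always be stabbed by three points (Theorem~\ref{thm:nine}).

Our first step is to apply a M\"obius transformation that makes the smallest cap as large as possible. Bern and Eppstein~\cite{BE} studied this optimization problem for circles, with applications to graph drawing and meshing. For us it plays the role that the smallest disk meeting all input disks plays in~\cite{CKM}.

\section{The Geometry of Pairwise Intersecting Caps}

Let $d$ denote the angular distance on the unit sphere $S^2\subset\R^3$. The \emph{cap} with center $u$ and radius $r\in(0\dg,180\dg)$ is $C(u,r)=\{p\in S^2\mid d(u,p)\le r\}$. Two caps intersect if and only if the distance between their centers is at most the sum of their radii.

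We use the standard linear model of M\"obius geometry. Equip $\R^3\times\R$ with the form $\langle(x,s),(y,t)\rangle=st-x\cdot y$. Let $K=\{(y,t)\mid t\ge|y|\}$, and put $\|w\|=\sqrt{\langle w,w\rangle}$ for $w\in K$. A cap $C=C(u,r)$ is represented by $v_C=(u/\sin r,\ \cot r)$, so that $p\in C$ if and only if $\langle v_C,(p,1)\rangle\le0$. The linear maps that preserve both the form and $K$ act on $S^2$ as M\"obius transformations. They send the vector of a cap to the vector of its image, and any $w$ in the interior of $K$ can be sent to $(0,\|w\|)$.

Let $\C$ be a finite nonempty set of caps, and let $M=\tan65\dg$. We call $w=(y,t)\in K$ \emph{feasible} if $\langle v_C,w\rangle\le1$ for all $C\in\C$. A point is \emph{better} than another if it has a larger value of $\min\{\|w\|,M\}$, or the same value and a smaller $t$.

\begin{lemma}\label{lem:norm}
There is a unique best feasible point $w$, and $\|w\|>0$. Apply a transformation that sends $w$ to $(0,\|w\|)$, and let $\alpha$ be the smallest radius of the transformed caps. Then either $\alpha\ge65\dg$, or the origin lies in the convex hull of the centers of the caps of radius $\alpha$.
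\end{lemma}

\begin{proof}
The feasible region is closed and convex, and it contains $0$ and $(0,\varepsilon)$ for small $\varepsilon>0$. If it is unbounded, it contains a ray from $(0,\varepsilon)$ with direction in $K$, and $\|w\|\to\infty$ along this ray. Since the sets $K\cap\{t\le t_0\}$ are compact, a best point exists in both the bounded and the unbounded case. Its norm $m$ satisfies $0<m\le M$, since a point of larger norm could be scaled down. The midpoint of two distinct best points would have norm larger than $m$, by the reverse triangle inequality. This midpoint, scaled down if $m=M$, would be better. Hence $w$ is unique.

After the transformation, the constraint of $C(u,r)$ reads $m\cot r\le1$. Thus $\alpha\ge\arctan m$, and we are done if $m=M$. Let $m<M$. Some constraint is tight, as otherwise $w$ could be scaled up, so the tight constraints are exactly those of the caps of radius $\alpha$. Suppose that some $y\in\R^3$ has $u\cdot y>0$ for the centers $u$ of all these caps. Then, for small $\varepsilon>0$, the point $(1+\varepsilon^{3/2})(\varepsilon y,m)$ is feasible and has norm larger than $m$. This is impossible, so no plane separates the origin from these centers.
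\end{proof}

When all caps are large, one smallest cap is enough to locate the stabbing points.

\begin{lemma}\label{lem:large}
Let $\alpha\ge65\dg$. Let $P$ consist of the north pole $N$ and three equally spaced points on the parallel at distance $93.75\dg$ from $N$. Every cap of radius at least $\alpha$ that intersects $C(N,\alpha)$ contains a point of $P$.
\end{lemma}

\begin{proof}
Let the cap be $C(u,r)$, and let $t=d(u,N)$. Then $r\ge\max\{\alpha,t-\alpha\}\ge\max\{65\dg,t/2\}$. If $t\le65\dg$, the cap contains $N$, so let $t>65\dg$. One of the other three points differs from $u$ by at most $60\dg$ in longitude. Its distance from $u$ is thus at most $g(t)$, where
\[
\cos g(t)=\cos t\,\cos93.75\dg+\tfrac12\sin t\,\sin93.75\dg .
\]
The right-hand side exceeds $0.4242$ at $t=65\dg$ and at $t=130\dg$, while $\cos65\dg<0.4227$. It is also positive at $t=180\dg$. It has the form $R\cos(t-t_0)$ with $0<R<1$, so it is positive on all of $[65\dg,180\dg]$, and
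\[
g''(t)=\frac{(1-R^2)\cos g(t)}{\sin^3 g(t)}>0
\]
on this interval. By convexity, $g(t)\le65\dg$ on $[65\dg,130\dg]$ and $g(t)\le t/2$ on $[130\dg,180\dg]$. Hence $g(t)\le r$.
\end{proof}

For smaller caps we use a \emph{regular tetrahedron}, by which we mean the vertex set of a regular tetrahedron inscribed in $S^2$. Let $\omega=\arccos(1/\sqrt3)\approx54.7356\dg$. For $\omega\le\alpha\le65\dg$, define
\[
\varphi(\alpha)=\alpha+\omega-\arccos(\sqrt3\cos\alpha),\qquad
\theta(\alpha)=180\dg-\alpha-\varphi(\alpha).
\]
The derivative of $\arccos(\sqrt3\cos\alpha)$ exceeds $2$ in this range, because $\cos\alpha>1/3$. Thus $\varphi$ is decreasing and $\theta$ is increasing. We record that
\begin{equation}\label{eq:values}
\varphi(57.8\dg)<90\dg,\qquad \theta(\omega)>15.79\dg,\qquad
\theta(57.8\dg)>32.2\dg,\qquad \theta(60\dg)>35.26\dg .
\end{equation}

\begin{lemma}\label{lem:empty}
Let $\omega\le\alpha\le65\dg$, and let $P$ be a regular tetrahedron. If a cap of radius at least $\alpha$ avoids $P$, then for some $p\in P$ it lies in the open cap of radius $\varphi(\alpha)$ around $-p$.
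\end{lemma}

\begin{proof}
Let the cap be $C(u,r)$. Since $r\ge\omega$, we have $u\cdot p<1/\sqrt3$ for all $p\in P$. As $\sum_{p\in P}(u\cdot p)^2=4/3$, some $p\in P$ has $u\cdot p\le-1/\sqrt3$, that is, $t:=d(u,-p)\le\omega$. The other three vertices are equally spaced on the circle of radius $\arccos(1/3)$ around $-p$. One of them is therefore within distance $\rho(t)$ of $u$, where
\[
\cos\rho(t)=\tfrac13\cos t+\tfrac{\sqrt2}{3}\sin t=\tfrac1{\sqrt3}\cos(\omega-t).
\]
It follows that $\alpha\le r<\rho(t)$. On $[0\dg,\omega]$, the function $\rho$ decreases, satisfies $|\rho'|\le1$, and takes the value $\alpha$ at $t_0=\omega-\arccos(\sqrt3\cos\alpha)$. Hence $t<t_0$, and
\[
t+r<t+\rho(t)\le t_0+\rho(t_0)=\varphi(\alpha).\qedhere
\]
\end{proof}

The next lemma tells us how to orient the tetrahedron. Let $\beta_0=\arcsin(1/3)\approx19.4712\dg$, so that a regular tetrahedron with a vertex at the north pole has its other vertices at latitude $-\beta_0$. For $\alpha\le65\dg$ and $0\le\beta\le\beta_0$, put
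\[
x(\alpha,\beta)=2\arcsin\frac{\sin\alpha}{\cos\beta}-120\dg,\qquad
\zeta(\beta)=\arccos(3\sin\beta).
\]
The function $x$ increases in both arguments, and $x(65\dg,\beta_0)<28.02\dg$.

\begin{lemma}\label{lem:triangle}
Let $\alpha\le65\dg$. Let $U\subset S^2$ be a finite set of diameter at most $2\alpha$ whose convex hull contains the origin. For a suitable choice of the north pole $N$, there are $\beta\in[0\dg,\beta_0]$, an angle $\lambda$, and points $u_1,u_2,u_3\in U$ at latitude $-\beta$ such that
\begin{enumerate}
\item[(i)] $\sin\alpha\ge\frac{\sqrt3}{2}\cos\beta$, and in particular $\alpha\ge\omega$;
\item[(ii)] the longitude of $u_i$ is within $x(\alpha,\beta)$ of $\lambda+i\cdot120\dg$, for $i=1,2,3$; and
\item[(iii)] if $\beta>0$, there is a point $u_4\in U$ with $d(u_4,N)\le\zeta(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, the origin is a convex combination $\sum_{i\le k}\mu_iu_i$ of $k\le4$ affinely independent points of $U$, with $\mu_1\ge\dots\ge\mu_k>0$. As $U$ has no antipodal pair, $k\ge3$. Choose $N$ and $\beta\ge0$ such that $u_i\cdot N=-\sin\beta$ for $i=1,2,3$. If $k=3$, then $\beta=0$, and we set $\mu_4=0$. If $k=4$, then $\mu_4\,(u_4\cdot N)=(1-\mu_4)\sin\beta$ and $\mu_4\le1/4$. Thus $u_4\cdot N\ge3\sin\beta$, which gives (iii) and $\beta\le\beta_0$.

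Two points at latitude $-\beta$ whose longitudes differ by $g\le180\dg$ are at distance $2\arcsin(\cos\beta\,\sin(g/2))$. So the longitudes of any two of $u_1,u_2,u_3$ differ by at most $G=120\dg+x(\alpha,\beta)$.

These three points divide their parallel into three arcs. Suppose that one arc spans more than $180\dg$. Then all three points lie in the cap that has the two ends of this arc as a diameter, and this cap has radius at most $\alpha$. We obtain the contradiction
\[
\mu_4=|\mu_1u_1+\mu_2u_2+\mu_3u_3|\ge(1-\mu_4)\cos\alpha>(1-\mu_4)/3\ge\mu_4 .
\]
Hence every arc spans at most $G$. In particular $G\ge120\dg$, which is (i). Each arc also spans at least $360\dg-2G$, so it differs from $120\dg$ by at most $2x(\alpha,\beta)$. Renumber the three points so that their longitudes $\lambda_i$ increase. The numbers $\lambda_i-i\cdot120\dg$ then lie in an interval of length $2x(\alpha,\beta)$, and we let $\lambda$ be its midpoint.
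\end{proof}

\section{Existence of Four Stabbing Points}

We can now combine the four lemmas.

\begin{theorem}\label{thm:four}
Every finite set $\C$ of pairwise intersecting caps on $S^2$ can be stabbed by four points. The points can be chosen as the image of a regular tetrahedron under a M\"obius transformation.
\end{theorem}

\begin{proof}
Transform $\C$ as in Lemma~\ref{lem:norm}. If $\alpha\ge65\dg$, we apply Lemma~\ref{lem:large} with $N$ the center of a smallest cap. The resulting set $P$ becomes a regular tetrahedron under a M\"obius transformation that fixes both poles.

Now let $\alpha<65\dg$. The centers of the caps of radius $\alpha$ form a set $U$ of diameter at most $2\alpha$, so Lemma~\ref{lem:triangle} applies. In particular, $\alpha\ge\omega$. Call a point $p$ \emph{guarded} if $d(p,u)\le\theta(\alpha)$ for some $u\in U$. In this case $d(-p,u)\ge\alpha+\varphi(\alpha)$, so $C(u,\alpha)$ is disjoint from the open cap of radius $\varphi(\alpha)$ around $-p$. No member of $\C$ can lie in that open cap, and Lemma~\ref{lem:empty} yields the following.
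\begin{quote}
$(*)$\quad If a cap of $\C$ avoids a regular tetrahedron $P$, then it lies in the open cap of radius $\varphi(\alpha)$ around $-p$ for an unguarded vertex $p\in P$.
\end{quote}
Let $P_+$ be the regular tetrahedron that consists of $N$ and the three points with latitude $-\beta_0$ and longitudes $\lambda+i\cdot120\dg$. Let $P_-$ be its mirror image in the equator. We will use that two points whose latitudes differ by $a$ and whose longitudes differ by $a'$ are at distance at most $\sqrt{a^2+a'^2}$.

\medskip\noindent\textbf{Case 1: $\beta\le12\dg$.}
By Lemma~\ref{lem:triangle}(i), we have $\alpha>57.8\dg$. Every vertex of $P_+$ or $P_-$ other than the poles is within distance
\[
\sqrt{(31.48\dg)^2+x(\alpha,12\dg)^2}
\]
of one of $u_1,u_2,u_3$. For $\alpha\le60\dg$, we have $x(\alpha,12\dg)<4.6\dg$, and this distance is below $31.9\dg$. For $60\dg\le\alpha\le65\dg$, we have $x(\alpha,12\dg)<15.81\dg$, and the distance is below $35.23\dg$. By~\eqref{eq:values}, all six vertices are guarded.

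Since $\varphi(\alpha)<90\dg$, it follows from $(*)$ that a cap of $\C$ avoiding $P_+$ lies in the open southern hemisphere. Likewise, a cap avoiding $P_-$ lies in the open northern hemisphere. Two such caps would be disjoint, so $P_+$ or $P_-$ stabs $\C$.

\medskip\noindent\textbf{Case 2: $\beta>12\dg$.}
Choose a row of the table below with $\alpha^-\le\alpha\le\alpha^+$. By Lemma~\ref{lem:triangle}(i), we have $\beta\ge b$, where $b$ is the least angle that satisfies $b\ge12\dg$ and $\frac{\sqrt3}{2}\cos b\le\sin\alpha^+$. Each of $u_1,u_2,u_3$ is within distance
\[
\Delta(\beta)=\sqrt{(\beta_0-\beta)^2+x(\alpha^+,\beta)^2}
\]
of the corresponding vertex of $P_+$. The entries of the table are in degrees, with error less than $0.01$.
\[
\begin{array}{cc|cccc|c}
\alpha^-&\alpha^+&b&x(\alpha^+,b)&\Delta(b)&\zeta(b)&2\theta(\alpha^-)\\ \hline
\omega&55.5&17.90&0&1.58&22.80&31.59\\
55.5&57&14.44&0&5.03&41.58&50.88\\
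57&60&12&4.59&8.77&51.41&61.29\\
60&65&12&15.81&17.48&51.41&70.53
\end{array}
\]
We claim that
\begin{equation}\label{eq:fit}
\Delta(\beta)\le\theta(\alpha)\qquad\text{and}\qquad\Delta(\beta)+\zeta(\beta)\le2\theta(\alpha).
\end{equation}

For the first inequality, note that $\beta_0-\beta<7.48\dg$. In the first three rows, $x(\alpha^+,\beta)\le x(60\dg,\beta_0)<13.44\dg$, so $\Delta(\beta)<15.4\dg<\theta(\omega)$. In the last row, $x(\alpha^+,\beta)<28.02\dg$, so $\Delta(\beta)<29.1\dg<\theta(60\dg)$.

For the second inequality, the table shows that $\Delta(b)+\zeta(b)<2\theta(\alpha^-)$ in every row. It thus suffices to check that $\Delta+\zeta$ is decreasing on $[b,\beta_0]$. We have
\[
0\le\frac{\partial x}{\partial\beta}=2\tan\beta\,\tan(60\dg+x/2)\le\frac{2}{\sqrt8}\tan74.01\dg<2.5,
\]
so $|\Delta'|\le\sqrt{1+2.5^2}<3$. On the other hand, $\zeta'(\beta)=-3\cos\beta/\sqrt{1-9\sin^2\beta}\le-3$. This proves~\eqref{eq:fit}.

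Now rotate $P_+$ through the angle $s=\max\{0,\,d(u_4,N)-\theta(\alpha)\}$, so that $N$ moves along a great circle towards $u_4$. The image of $N$ is guarded by $u_4$. Every other vertex moves by at most $s$, and $\Delta(\beta)+s\le\theta(\alpha)$ by~\eqref{eq:fit} and Lemma~\ref{lem:triangle}(iii). So all four vertices are guarded, and by $(*)$ they stab $\C$.
\end{proof}

\paragraph{Remark.}
The inverse stereographic projection maps closed disks, and also complements of open disks, to caps. Theorem~\ref{thm:four} thus contains the theorem of Danzer and Stach\'o, and the planar examples of~\cite{Gr,HP} show that four cannot be replaced by three. By compactness, four points also suffice for infinite families of caps.

\section{Algorithmic Considerations}

We work in the real RAM model, with exact solutions of algebraic problems of constant size. A cap $C$ is given by its vector $v_C$. The only step of the proof that needs attention is the computation of the point $w$ of Lemma~\ref{lem:norm}. As in~\cite{HP,BE}, we use the LP-type framework of Sharir and Welzl~\cite{SW}.

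\paragraph{The LP-type framework.}
An \emph{LP-type problem} assigns to every subset of a finite set of constraints a weight from a totally ordered set. A constraint \emph{violates} a subset if adding it changes the weight. Two axioms must hold. First, adding a constraint never increases the weight. Second, if $\mathcal B\subseteq\mathcal B'$ have the same weight, then every constraint that violates $\mathcal B'$ also violates $\mathcal B$. A \emph{basis} of a set is a minimal subset with the same weight.

Chazelle and Matou\v sek~\cite{CM} showed that a basis of a set of $n$ constraints can be found in $O(n)$ deterministic time under three conditions. Bases must have bounded size, and bases and violations must be recognizable in constant time. Also, given any $k$ constraints, we must be able to list in $k^{O(1)}$ time a collection of subsets that includes the set of violators, among these $k$, of every basis.

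\begin{lemma}\label{lem:lp}
For a set $\C$ of $n$ caps, we can find in $O(n)$ deterministic time the best feasible point $w$, together with a set $\mathcal B\subseteq\C$ of at most four caps that has the same best feasible point.
\end{lemma}

\begin{proof}
For $\mathcal B\subseteq\C$, let $w_{\mathcal B}=(y,t)$ be the best feasible point for $\mathcal B$. Give $\mathcal B$ the weight $(\|w_{\mathcal B}\|,-t)$, ordered lexicographically. The first axiom is clear. Since best points are unique, nested sets of equal weight have the same best point, and $C$ violates $\mathcal B$ if and only if $\langle v_C,w_{\mathcal B}\rangle>1$. This gives the second axiom.

For $m>0$, the set $\{w\in K\mid\|w\|\ge m\}$ is strictly convex. Hence the points of $K$ that are better than $w_{\mathcal B}$ form a convex set $Z$. This set and the halfspaces $\langle v_C,w\rangle\le1$, for $C\in\mathcal B$, have no common point. By Helly's theorem in $\R^4$, at most five of them already have no common point. One of these is $Z$, because all the halfspaces contain $0$. So bases have size at most four, and both tests take constant time.

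Finally, every set of violators is cut from the points $v_C\in\R^4$ by an open halfspace. For $k$ points, all such subsets can be listed in polynomial time.
\end{proof}

\begin{theorem}\label{thm:alg}
Four points that stab a given set of $n$ pairwise intersecting caps can be computed in $O(n)$ deterministic time.
\end{theorem}

\begin{proof}
Compute $w$ and $\mathcal B$ by Lemma~\ref{lem:lp}, transform the caps, and find a smallest one. If its radius $\alpha$ is at least $65\dg$, use the points of Lemma~\ref{lem:large}. Otherwise, Lemma~\ref{lem:norm}, applied to $\mathcal B$, shows that the origin is in the convex hull of the centers of those caps of $\mathcal B$ that have radius $\alpha$. From these at most four centers, the proof of Theorem~\ref{thm:four} constructs at most two candidate tetrahedra in constant time. We test each candidate against all caps, and we map a successful one back.
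\end{proof}

\section{Nine Disks}

We return to the plane. A set of disks is \emph{Helly} if its members have a common point. We use two facts from~\cite[Section~5]{HP}: any five pairwise intersecting disks contain a Helly triple, and any eight can be stabbed by three points. We begin with a statement about planar graphs, and then reduce the problem for nine disks to it.

\paragraph{A lemma on triangulations.}
Let $G$ be a simple triangulation of the sphere. The \emph{link} of a vertex $w$ is the cycle formed by its neighbors, which we view as an abstract polygon. Suppose that each link is triangulated by $\deg w-3$ noncrossing diagonals, none of which is an edge of $G$. We say that $w$ \emph{carries} these diagonals. An \emph{ear} of $w$ is a neighbor of $w$ that is an endpoint of none of them. If $\deg w\ge4$, then $w$ has at least two ears, and it carries the pair formed by the two link neighbors of each ear.

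\begin{lemma}\label{lem:graph}
Suppose that $G$ has nine vertices and that every non-edge is carried by exactly one vertex. Then the vertices can be partitioned into three triples, each consisting of a vertex and the two ends of a diagonal that it carries.
\end{lemma}

\begin{proof}
Let $\deg w\ge4$, and let $u$ be an ear of $w$ with link neighbors $x$ and $y$. Then $xy$ is a non-edge that $u$ does not carry. In the link of $u$, the vertex $w$ lies between $x$ and $y$. So $\deg u\ge4$, and $u$ carries a non-edge with endpoint $w$. Thus $w$ has at least as many non-neighbors as ears, and all degrees are at most $6$.

\medskip\noindent\textbf{Case 1: some vertex $v$ has degree $3$.}
Let $a,b,c$ be its neighbors. Each of the other five vertices is adjacent to one of $a,b,c$, because its non-edge to $v$ is carried. Each of $a,b,c$ has at most three neighbors among these five.

Let $x,y,z\ne v$ be the third vertices of the faces on $bc$, $ca$, $ab$, respectively. If $x=z$, then $b$ has degree $4$, and $a,b,c$ together reach at most four of the five vertices. By symmetry, $x,y,z$ are therefore distinct. Let $p,q$ be the last two vertices. We may assume that
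\[
\operatorname{link}(a)=(v,b,z,p,y,c),\qquad\operatorname{link}(b)=(v,a,z,q,x,c).
\]

Suppose that $\operatorname{link}(c)=(v,a,y,r,x,b)$ for some $r\in\{z,p,q\}$. If $r=z$, then $z$ has seven neighbors. So, by symmetry, let $r=p$. Then $y$ has degree $3$, and the non-edges $vp$ and $by$ can only be carried by $a$ or $c$. They cross in both links, so $a$ and $c$ carry one each. In either link, either of these diagonals cuts off a quadrilateral whose two diagonals are $vy$ and an edge of $G$. Thus $vy$ is carried twice, a contradiction.

Hence $\operatorname{link}(c)=(v,a,y,x,b)$, and the rest of $G$ is the pentagon $(z,p,y,x,q)$ with two chords. Now $a$ carries $vp$ and $b$ carries $vq$. These diagonals cross $cz$, so $cz$ is carried by $x$ or $y$, say by $y$. Then $yz$ is one of the chords. If the other chord were $yq$, then $y$ would be the only common neighbor of $p$ and $x$, but $px$ crosses $cz$ in its link. So the other chord is $zx$, and $\operatorname{link}(y)=(a,p,z,x,c)$. The following choices are now forced, in this order.
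\begin{itemize}
\item As $az$ is an edge, the second diagonal of $y$ is $cp$.
\item In the quadrilateral $(p,y,c,v)$ of its link, $a$ must therefore carry $vy$.
\item The common neighbors of $p$ and $x$ are $y$ and $z$, so $z$ carries $px$.
\item As $ab$ is an edge, $v$ is not an ear of $c$. Since $vy$ is taken, $c$ carries $vx$.
\item In the quadrilateral $(q,x,c,v)$ of its link, $b$ must therefore carry $cq$.
\end{itemize}
The required triples are $\{a,v,y\}$, $\{z,p,x\}$, and $\{b,c,q\}$.

\medskip\noindent\textbf{Case 2: all degrees are at least $4$, and some $w$ has degree $6$.}
Let $(h_1,\dots,h_6)$ be the link of $w$, and let $s,t$ be its two non-neighbors. If $h_i$ is an ear of $w$, then $w$ carries $h_{i-1}h_{i+1}$. The ears of $w$ carry $ws$ and $wt$. So if $h_i$ is not an ear of $w$, then $w$ is an ear of $h_i$, and $h_i$ carries $h_{i-1}h_{i+1}$. In either case, $h_{i-1}h_{i+1}$ is a non-edge.

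It follows that the second face on each edge $h_ih_{i+1}$ has its third vertex in $\{s,t\}$, and both $s$ and $t$ occur. By planarity, we may assume that this vertex is $s$ exactly for $1\le i\le k$, where $k\le3$. What remains of $G$ is one diagonal of the quadrilateral $(h_1,s,h_{k+1},t)$.

If $k=1$, then $s$ has degree $3$. If $k=3$, then only $w$ can carry $h_2h_5$ and $h_3h_6$, and these cross. If $k=2$, then $st$ is an edge. In this case, only $w$ can carry $h_2h_5$, and only $t$ can carry $sh_5$. The non-edge $h_1h_4$ must be carried by $w$ or $t$, but it crosses both of these diagonals. So Case~2 does not occur.

\medskip\noindent\textbf{Case 3: all degrees are $4$ or $5$.}
We first identify $G$. At most nine edges would leave a separating triangle, so on one of its sides two corners would have a single edge each. This forces a vertex of degree $3$. Hence $G$ has no separating triangle and is $4$-connected.

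Take a vertex of degree $4$, which exists because the degree sum is $42$. Each of its neighbors has at most two neighbors among the four remaining vertices, namely the third vertices of the faces on its two link edges. By $4$-connectivity, the four link edges give four distinct third vertices. So $G$ is a square antiprism with a pyramid on one square and a diagonal in the other, and it is unique up to isomorphism.

We may therefore describe $G$ as the triaugmented triangular prism. With indices modulo $3$, it has triangles $a_1a_2a_3$ and $b_1b_2b_3$, edges $a_ib_i$, and vertices $c_i$ adjacent to $a_{i\pm1}$ and $b_{i\pm1}$. We have
\[
\operatorname{link}(a_i)=(a_{i+1},a_{i+2},c_{i+1},b_i,c_{i+2}).
\]
The non-edge $a_jc_j$ can only be carried by $a_{j\pm1}$, and no $a_i$ can carry two such pairs. So there is a sign $\sigma=\pm1$ such that every $a_i$ carries $a_{i+\sigma}c_{i+\sigma}$. The second diagonal of $a_i$ is $c_{i+1}c_{i+2}$ or $a_{i+\sigma}b_i$. Likewise, for some sign $\tau$, every $b_i$ carries $b_{i+\tau}c_{i+\tau}$ and one of $c_{i+1}c_{i+2}$ and $a_ib_{i+\tau}$. The pair $c_{i+1}c_{i+2}$ is carried by exactly one of $a_i$ and $b_i$, and we call $i$ an \emph{$a$-index} or a \emph{$b$-index} accordingly.

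Suppose that all indices are $a$-indices; the case of three $b$-indices is symmetric. Then $b_i$ carries $a_ib_{i+\tau}$, so $c_{i-\tau}$ carries the other diagonal $a_{i+\tau}b_i$ of its link. The three triples $\{c_{i-\tau},a_{i+\tau},b_i\}$ form a partition.

Otherwise both kinds occur, and by symmetry we may assume that $\sigma=1$. Some $b$-index $j$ is followed by an $a$-index. Then $a_j$ carries $a_{j+1}b_j$, while $b_{j+1}$ carries $a_{j+1}b_{j+1+\tau}$. These pairs are different, so $\tau=1$. Also, some $a$-index $i$ is followed by a $b$-index. The required triples are $\{a_i,c_{i+1},c_{i+2}\}$, $\{a_{i+1},a_{i+2},b_{i+1}\}$, and $\{b_{i+2},b_i,c_i\}$.
\end{proof}

\paragraph{From disks to triangulations.}
We lift a disk $D$ with center $c$ and radius $r$ to the point $\hat D=(c,|c|^2-r^2)\in\R^3$. For $x\in\R^2$, the affine function $\ell_x(c,z)=|x|^2-2x\cdot c+z$ satisfies $\ell_x(\hat D)=|x-c|^2-r^2$.

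Call a set of disks \emph{shallow} if any two boundary circles cross, no three circles share a point, no four lifted points are coplanar, and no point lies in four disks. If a crossing point $x$ of $\partial X$ and $\partial Y$ lies in no other disk of such a set, then $\ell_x$ shows that $\hat X\hat Y$ is an edge of the convex hull of the lifted points. The next lemma is a weighted form of the usual count of edges in order-one Delaunay graphs; see~\cite{Ab}.

\begin{lemma}\label{lem:carry}
Let $S$ be a shallow set of $m\ge5$ disks whose lifted points are in convex position, and let $G$ be the graph of their convex hull. The links of $G$ can be triangulated, by $3m-12$ diagonals in total and using no edge of $G$, so that every non-edge $XY$ is carried by some $W$ for which $\{W,X,Y\}$ is Helly.
\end{lemma}

\begin{proof}
The graph $G$ is a triangulation with $3m-6$ edges. When we delete $\hat W$, the convex hull retains all edges not incident to $\hat W$. It gains $\deg W-3$ new edges, which triangulate the link of $W$, and we let $W$ carry these. The total number is $2(3m-6)-3m=3m-12$.

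Let $XY$ be a non-edge, and let $x$ be a crossing point of $\partial X$ and $\partial Y$. Then $x$ lies in exactly one other disk $W\in S$. After $\hat W$ is deleted, $\ell_x$ shows that $\hat X\hat Y$ is an edge of the hull. So $W$ carries $XY$, and $x\in W\cap X\cap Y$.
\end{proof}

\begin{lemma}\label{lem:covered}
Let $\D$ be a shallow set of nine disks, and suppose that $D\subseteq A\cup B$ for three distinct disks $D,A,B\in\D$. Then $\D$ can be partitioned into three Helly triples.
\end{lemma}

\begin{proof}
Since $D$ is connected, $\{D,A,B\}$ is Helly. Let $X$ be one of the other six disks. The convex set $X\cap D$ avoids $A\cap B$, so it lies in $A\setminus B$ or in $B\setminus A$. We say that $X$ has type $A$ or type $B$ accordingly. The six sets $X\cap D$ are pairwise disjoint, as no point lies in four disks.

Let $S=\D\setminus\{A,B\}$. The crossing points on $\partial D$ show that every $\hat D\hat X$ is an edge of the hull of the lifted set $S$. So Lemma~\ref{lem:carry} applies with $m=7$, and the link of $D$ is a hexagon $(X_1,\dots,X_6)$. This is also the cyclic order of the arcs $X_i\cap\partial D$. Indeed, the points $x$ for which $\hat D$ minimizes $\ell_x$ form a convex polygonal region. Its sides correspond, in order, to the edges at $\hat D$, and the side for $X_i$ contains the common chord of $D$ and $X_i$. As $\partial D\cap B$ is an arc, the disks of each type are consecutive in the hexagon.

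The graph has six non-edges, all of the form $X_iX_j$, and none of them forms a Helly triple with $D$. Of the nine diagonals, three are carried by $D$ and six by the disks $X_i$. Hence each of these six diagonals forms a Helly triple with its carrier, and each non-edge is carried by some $X_i$. No diagonal has $D$ as an endpoint. So if $\deg X_i\ge4$, then $X_i$ carries $X_{i-1}X_{i+1}$, and $\{X_{i-1},X_i,X_{i+1}\}$ is Helly.

Two vertices of degree $3$ cannot be adjacent. They cannot be opposite in the hexagon either, since then they would form a non-edge whose only common neighbor is $D$. Now, either one type has at least four members, or both types have three. In both cases, we can choose three consecutive disks $X,X',X''$ of the same type, say type $A$, such that the middle one of the other three has degree at least $4$. Those other three disks form a Helly triple.

The five disks $D,B,X,X',X''$ contain a Helly triple. It does not include $D$, because the other four meet $D$ in pairwise disjoint sets. If it is $\{X,X',X''\}$, we complete the partition with $\{D,A,B\}$. Otherwise, it is $\{B,X,X'\}$ after renaming, and we complete the partition with $\{D,A,X''\}$.
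\end{proof}

\begin{theorem}\label{thm:nine}
Any nine pairwise intersecting disks in the plane can be stabbed by three points.
\end{theorem}

\begin{proof}
We replace the disks by slightly larger ones in general position. By compactness, this can be done without creating new Helly subsets. If one disk contains another, we discard the larger one and stab the remaining eight. If four disks have a common point, the other five consist of a Helly triple and an intersecting pair, so three points suffice. We may thus assume that the nine disks form a shallow set.

Suppose that the lifted points are in convex position. In Lemma~\ref{lem:carry}, there are then $15$ diagonals and $36-21=15$ non-edges. So every non-edge is carried exactly once, and it forms a Helly triple with its carrier. Lemma~\ref{lem:graph} now partitions the disks into three Helly triples.

Otherwise, some $\hat D$ lies in the convex hull of the other lifted points, and hence vertically above a triangle $\hat A\hat B\hat C$ of that hull. Evaluating $\ell_x$ for $x\in D$ gives $D\subseteq A\cup B\cup C$. If the convex sets $A\cap D$, $B\cap D$, and $C\cap D$ intersected pairwise, they would have a common point. This follows from the Knaster--Kuratowski--Mazurkiewicz lemma, applied to a triangle with one corner in each pairwise intersection. Since the set is shallow, we may thus assume that $A\cap C\cap D=\emptyset$. The set $D\setminus B$ is connected, so it lies in $A$ or in $C$. Hence $D$ is covered by two other disks, and Lemma~\ref{lem:covered} applies.
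\end{proof}

\section{Conclusion}

We showed that pairwise intersecting caps on the sphere have a stabbing set of size four, which can be found in deterministic linear time. We also showed that a set of pairwise intersecting disks that needs four points has at least ten members. This matches the example of Danzer~\cite{Danzer}. We have not rechecked that example, and the authors of~\cite{HP} report that they could verify it only for pseudo-disks, so an easily checked version with Euclidean disks would be welcome.

Our upper bound for caps depends on the M\"obius group. It does not settle whether four points suffice for geodesic disks in a simple polygon~\cite{ACM} or for pseudo-disks~\cite{PZ}.

\end{document}
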